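\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\JSIT}{\mathsf{JSIT}}
\newcommand{\ND}{\mathsf{ND}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eh}{\mathbf{e}_1}
\newcommand{\ev}{\mathbf{e}_2}

\title{No Finite Formula for Broadcast Channels\\ with Delayed Jamming or Erasure Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter that learns which receivers were jammed in the past can repair the losses of several receivers with one coded transmission. The limits of this technique are given by the degrees-of-freedom ($\DoF$) region of the multiple-input single-output (MISO) broadcast channel with delayed jammer state information and no channel state information. In the discrete setting they are given by the capacity region of the broadcast erasure channel with feedback. The latter is known for up to three receivers, where it is a polytope achieved by linear codes. We show that no description of this kind exists in general. For every $m$, suitable affine sections of these regions converge to the normalized closed entropy region of $m$ random variables. With $27$ receivers, linear network coding can fail to achieve capacity. With $43$ receivers, neither region is given, as a function of the jamming statistics, by a linear program or by any single-letter or finite-letter formula with bounded auxiliary alphabets. The channels are memoryless, the messages are independent and private, and the receivers start with no side information.
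\end{abstract}

\section{Introduction}\label{sec:intro}
A wireless broadcast loses different transmissions at different receivers. Feedback about these losses arrives too late to prevent them. It is valuable all the same, because a transmission lost by its addressee has usually been overheard by others, and a later coded transmission can then serve several receivers at once. Two models have been used to measure this gain.

a) \textit{Jamming model.} Amuru, Tandon, Buehrer and Clancy \cite{ATBC} studied a MISO broadcast channel (BC) in which a random set of receivers is jammed in each slot. They considered nine configurations of channel state information ($\CSIT$) and jammer state information ($\JSIT$) at the transmitter. The configuration $\ND$, with no $\CSIT$ and delayed $\JSIT$, isolates the value of feedback about the jammer. For two receivers they gave an achievable $\DoF$ region and left its optimality open. Their extensions to $K$ receivers do not cover this configuration.

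b) \textit{Erasure model.} Here each input symbol is erased at a random set of receivers, and this set is fed back. The capacity region was found for two receivers by Georgiadis and Tassiulas \cite{GT}. Wang \cite{Wang} and Gatzianas, Georgiadis and Tassiulas \cite{GGT} found it for three receivers, and for any number of receivers under symmetry or fairness conditions. In all these cases linear network codes meet an outer bound that has one linear inequality for each ordering of the receivers. Wang also gave an inner bound for general $K$ in the form of a linear program, and reported that it agrees numerically with the outer bound on almost all the channels he tested. Closely related schemes underlie the gains from delayed $\CSIT$ found by Maddah-Ali and Tse \cite{MAT}.

These results suggest that the $K$-receiver region should be described by some larger linear program and achieved by some more elaborate linear code. We prove that both expectations are false. The problem contains the problem of determining all linear information inequalities.

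For networks with arbitrary topology or arbitrary side information, hardness of this kind is well known. Linear codes are insufficient \cite{DFZ}, network capacity regions encode the entropy region \cite{CG}, and network coding reduces to index coding \cite{EEL}. If side information is handed to the receivers in advance, the erasure BC includes index coding by definition \cite{PG}. In the models above nothing is handed out, and two obstacles arise. First, the channel treats all messages alike, so the pattern of side information cannot be chosen freely. Second, a feedback code can mix the messages adaptively from the first slot, and so controls what is overheard. We deal with the first obstacle by using two scales of rates and two scales of jamming probabilities. We deal with the second by a converse that extracts an almost entropic polymatroid from arbitrary feedback codes.

To exclude formulas for a fixed $K$, we use a curve that meets a projection of a section of the entropy region exactly at the integers. The inequalities behind it come from iterating the copy construction of Zhang and Yeung \cite{ZY}, and their coefficients have the quadratic form found by Mat\'u\v{s} \cite{MatusInf}. That the entropy region is not semialgebraic is asserted in \cite{Gomez}, and Sun \cite{Sun} has recently proved the analogous statement for linear rank cones. We need a specific arithmetic version and prove it directly; our contribution is its consequence for broadcasting. Arguments from logic were earlier used against finite-letter formulas by Agarwal \cite{Agarwal}, for channels with memory.

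\emph{Summary of Main Results:} Apart from the third, which concerns the erasure model, the following results hold in both models.
\begin{enumerate}
\item For every $m$, the closed entropy region of $m$ variables is, after normalization, a limit of affine sections of regions with $2^{m+2}+m-1$ receivers.
\item For every $K\ge 43$, the region has no finite formula in the jamming statistics. There is also no bound, in terms of $K$ alone, on the number of linear inequalities needed to describe it.
\item For every $K\ge 27$, there are channels on which nonlinear codes beat all linear feedback codes.
\item It is undecidable whether a given polynomial curve of channels and rates is achievable throughout an interval.
\end{enumerate}

Section~\ref{sec:model} gives the models and the known results that we use, and Section~\ref{sec:main} states the theorems. The coding scheme is in Section~\ref{sec:ach}. Section~\ref{sec:app} derives the four results above, and Section~\ref{sec:concl} lists open questions. The converse proofs are in the Appendix.

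\section{System Model}\label{sec:model}
A transmitter has independent uniform messages $W=(W_1,\dots,W_K)$, one for each of $K$ receivers. The \emph{state} $S(t)\subseteq[K]=\{1,\dots,K\}$ is the set of receivers jammed in slot $t$. The states are i.i.d.\ with law $\lambda$ and independent of $W$. For a set $F$ of states, $\lambda(F)$ denotes its probability.

In the jamming model of \cite{ATBC}, receiver $k$ observes
\begin{equation}
Y_k(t)=\mathbf{H}_k(t)\mathbf{X}(t)+\mathbf{1}\{k\in S(t)\}\,\mathbf{G}_k(t)\mathbf{J}(t)+N_k(t),\qquad t=1,\dots,n,
\end{equation}
where $\sum_t E\|\mathbf{X}(t)\|^2\le nP$. The entries of $\mathbf{H}_k(t)$, $\mathbf{G}_k(t)$ and $N_k(t)$ are $\mathcal{CN}(0,1)$, and those of the jamming signal $\mathbf{J}(t)$ are $\mathcal{CN}(0,P)$. They are independent of each other, of the states and of the messages. The number of transmit antennas is $K$ in \cite{ATBC}, but it plays no role below. The $\DoF$ region $\cD_{\ND}(\lambda)$ is the closure of the set of $d$ for which rates $d_k\log P-o(\log P)$ are achievable.

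In the erasure model the input lies in $\mathbb{Z}_q$, $q\ge2$, and receiver $k$ observes it exactly when $k\notin S(t)$. The capacity region, in $q$-ary symbols per slot, is $\cC_q(\lambda)$. We write $\cC_\infty(\lambda)$ when $q$ may grow with $n$, as in \cite{Wang}. A code is \emph{linear} if messages and inputs are vectors over a finite field, and each input is a linear function of $W$ whose coefficients may depend on the past states. We write $\cC_{\rm lin}(\lambda)$ for the closed convex hull of the rates, in input vectors per slot, achieved by linear codes over all fields and all vector lengths.

\paragraph{Assumptions:}
\begin{itemize}
\item The input in slot $t$ is a function of $W$ and $S^{t-1}=(S(1),\dots,S(t-1))$.
\item Every receiver knows $S^n$ and, in the jamming model, all the vectors $\mathbf{H}_k(t)$.
\item The law $\lambda$ is known to all. Achievability refers to vanishing average probability of error.
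\end{itemize}
Throughout, $\cD(\lambda)$ stands for any one of $\cD_{\ND}(\lambda)$, $\cC_q(\lambda)$ and $\cC_\infty(\lambda)$.

We say that the $K$-receiver region has a \emph{finite formula} if the set $\{(\lambda,d):d\in\cD(\lambda)\}$ is defined by a first-order formula over the reals that uses $+$, $\times$, $<$, $\exp$ and real constants. This covers linear and semidefinite programs whose coefficients are rational functions of $\lambda$. It also covers single-letter and finite-letter expressions whose auxiliary alphabets are bounded in terms of $K$ and $q$. Indeed, a distribution on such alphabets is a finite tuple of reals, its entropies are definable from $\exp$, and unions, intersections, closures and convex hulls are expressed by quantifiers.

\subsection{Review of Known Results}
A \emph{polymatroid} on a finite set $V$ is a nondecreasing submodular function $g$ on the subsets of $V$ with $g(\emptyset)=0$. It is \emph{almost entropic} if it is a limit of functions $A\mapsto H(\xi_A)$, where the $\xi_v$, $v\in V$, are finitely valued random variables. For $V=[m]$ these polymatroids form the closed entropy region $\overline{\Gamma}{}^*_m$. We use the following facts.
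\begin{enumerate}
\item[(F1)] The almost entropic polymatroids on $V$ form a closed convex cone. The property is preserved by restriction and by conditioning, $A\mapsto g(A\cup C)-g(C)$ \cite[Section 1 and Lemma 1]{MC}.
\item[(F2)] If $g$ is a polymatroid, $c\ge0$, and $A\mapsto g(A)+c|A|$ is almost entropic, then $g$ is almost entropic \cite[Theorem 1 and Corollary 1]{MC}.
\item[(F3)] Let $g$ be almost entropic on $V$ and let $0\le a\le g(V)$. Adding an element $w$ with $g(A\cup\{w\})=\min\{g(A)+a,\,g(V)\}$ for $A\subseteq V$ gives an almost entropic polymatroid \cite[Theorem 2]{MatusTwo}, \cite[Section 2]{MC}. We call $w$ a \emph{free element of size $a$}.
\item[(F4)] (Copy lemma \cite{ZY}; see \cite{Yashfe} for this form.) Let $g$ be almost entropic on $V$ and let $V_0\subseteq V$. There is an almost entropic extension to $V\cup V'$, where $V'$ is a copy of $V\setminus V_0$, such that $V_0\cup V'$ carries the same polymatroid as $V$, and $g(V\cup V')=2g(V)-g(V_0)$.
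\item[(F5)] The \emph{linear rank cone} is the closed convex cone generated by the dimension functions of families of subspaces. It is preserved by restriction and conditioning. Any four elements, written $1,2,3,4$, satisfy Ingleton's inequality \cite{Ingleton}
\begin{equation}\label{eq:ing}
g(1)+g(2)+g(34)+g(123)+g(124)\le g(12)+g(13)+g(14)+g(23)+g(24).
\end{equation}
\item[(F6)] A subset of $\mathbb{R}$ defined by a first-order formula in $+,\times,<,\exp$ and real constants is a finite union of points and intervals \cite{Wilkie}.
\item[(F7)] No algorithm decides, given $m$ and an integer vector, whether the vector lies in $\overline{\Gamma}{}^*_m$ \cite[Theorem 1]{Yashfe}.
\end{enumerate}

\section{Main Results and Discussion}\label{sec:main}
Let $\mathcal{Q}_m$ be the cube of set functions $f$ on $[m]$ with values in $[0,1]$, $f(\emptyset)=0$ and $f([m])=1$. The cone $\overline{\Gamma}{}^*_m$ is generated by its cross-section $\overline{\Gamma}{}^*_m\cap\mathcal{Q}_m$.

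\begin{Theo}\label{thm:cone}
Let $m\ge1$ and $K=2^{m+2}+m-1$. For all small $\eps>0$ there are an explicit law $\lambda^\eps$ and an explicit affine injection $d^\eps:\mathcal{Q}_m\to\mathbb{R}^K$ with the following property. The set $\{f\in\mathcal{Q}_m:d^\eps(f)\in\cD(\lambda^\eps)\}$ contains $\overline{\Gamma}{}^*_m\cap\mathcal{Q}_m$, and converges to it in Hausdorff distance as $\eps\to0$.
\end{Theo}

\begin{Theo}\label{thm:formula}
For every $K\ge43$, the $K$-receiver region has no finite formula. Moreover, there is no $N$ such that every $K$-receiver region $\cD(\lambda)$ is an intersection of at most $N$ half-spaces.
\end{Theo}

\begin{Theo}\label{thm:linear}
For every $K\ge27$ there are a law $\lambda$ and a rate tuple that lies in $\cC_q(\lambda)$ for every $q$, but not in $\cC_{\rm lin}(\lambda)$.
\end{Theo}

\begin{Theo}\label{thm:undec}
No algorithm decides, given $K$, a rational $\eps_0>0$ and polynomial maps $\lambda(\eps)$, $d(\eps)$ with rational coefficients, whether $d(\eps)\in\cD(\lambda(\eps))$ for all $\eps\in(0,\eps_0]$.
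\end{Theo}

\begin{remark}[Few Receivers]
Lemma~\ref{lem:phi} in the Appendix shows that the outer bound of \cite{Wang,GGT},
\begin{equation}\label{eq:perm}
\sum_{j=1}^K\frac{d_{\pi(j)}}{\Pr\big(\{\pi(1),\dots,\pi(j)\}\not\subseteq S(t)\big)}\le1\qquad\text{for every permutation }\pi,
\end{equation}
holds for $\cD_{\ND}$ as well. For $K=2$ it equals the inner bound of \cite[Theorem 7]{ATBC}, which is therefore optimal, as the erasure result \cite{GT} suggests. Theorem~\ref{thm:formula} says that no finite refinement of \eqref{eq:perm} is tight for all channels with $43$ receivers.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thm:formula} concerns formulas valid for all $\lambda$ with a given $K$, as \eqref{eq:perm} is for $K\le3$. It does not exclude formulas that quantify over auxiliary variables with unbounded alphabets, such as those in \cite{Li}. Our channels jam the receivers in a correlated way. The gap in Theorem~\ref{thm:linear} is positive but small.
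\end{remark}

All four theorems follow from one construction. A \emph{specification} $\Sigma=(V,\cB,\cA)$ consists of a finite set $V$ and two families $\cB$ and $\cA$ of nonempty subsets of $V$. We require that $\cB$ is nonempty and that no element of $V$ lies in all of its members. Put
\[
\nu=|V|,\qquad \mu=|\cB|,\qquad r=\min_{B\in\cB}|B|.
\]
Let $\cT(\Sigma)$ be the set of \emph{caps} $\theta\in[0,r]^{\cA}$ for which some almost entropic $g$ on $V$ satisfies
\begin{equation}\label{eq:spec}
g(v)\le1\ \ (v\in V),\qquad g(B)=g(V)=r\ \ (B\in\cB),\qquad g(A)\le\theta_A\ \ (A\in\cA).
\end{equation}
Such a $g$ is a \emph{witness} for $\theta$. We set $\theta_\emptyset=0$.

\paragraph{Receivers.} There is an \emph{owner} $o_B$ for each $B\in\cB$, a \emph{monitor} $c_v$ for each $v\in V$, and a further monitor $c_A$ for each $A\in\cA\cup\{\emptyset\}$. Thus $K=\mu+\nu+|\cA|+1$.

\paragraph{Jamming law.} Let $E=\{(B,v):B\in\cB,\ v\in V\setminus B\}$. We identify $(B,v)\in E$ with the state
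\[
\{o_B,\,c_v\}\cup\{c_A:\ A\in\cA\cup\{\emptyset\},\ v\notin A\},
\]
and write $E(k)$ for the set of states in $E$ that jam receiver $k$. Every $E(c_v)$ is nonempty. Let $\kappa=8\nu|E|K$ and $0<\eps\le1/\kappa$. Under $\lambda^\eps$,
\begin{itemize}
\item each state in $E$ has probability $\eps^2$;
\item for each monitor $c$, the state $\{c\}$ has probability $\eps$;
\item with the remaining probability, nobody is jammed.
\end{itemize}
Each receiver is jammed with probability at most $2\eps$.

\paragraph{Rates.} Give the monitors the \emph{budgets} $b_{c_v}=1$ and $b_{c_A}=|V\setminus A|-r+\theta_A$, which lie in $[-\nu,\nu]$. The tuple $d^\eps(\theta)$ gives rate $d_c$ to monitor $c$ and rate $\rho$ to every owner, where
\begin{equation}\label{eq:rates}
d_c=\frac{\eps(\nu-b_c)}{\mu},\qquad \tau=\frac{\eps^2(\nu+\kappa\eps)}{\mu},\qquad \rho=\frac{1-\tau-\sum_c d_c}{\mu}.
\end{equation}
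The sum rate is $1-\tau$, and $0<\rho<1/\mu$. The map $\theta\mapsto d^\eps(\theta)$ is an affine injection, and $\lambda^\eps$ does not depend on $\theta$.

\begin{Theo}\label{thm:main}
For every specification $\Sigma$ the following hold.
\begin{enumerate}
\item[(a)] If $\theta\in\cT(\Sigma)$, then $d^\eps(\theta)\in\cD(\lambda^\eps)$ for all $\eps\in(0,1/\kappa]$.
\item[(b)] If $\eps_j\to0$, $\theta_j\to\theta$ in $[0,r]^\cA$, and $d^{\eps_j}(\theta_j)\in\cD(\lambda^{\eps_j})$ for all $j$, then $\theta\in\cT(\Sigma)$.
\item[(c)] If the hypothesis of (b) holds with $\cC_{\rm lin}$ in place of $\cD$, then $\theta$ has a witness that satisfies \eqref{eq:ing} for any four distinct elements of $V$.
\end{enumerate}
\end{Theo}

\begin{remark}[Roles of the Receivers]
The owners carry almost all the traffic, so their losses determine the repair problem. A monitor loses only $O(\eps^3)$ of its own traffic in the states of $E$, and hardly disturbs that problem. Its private state, however, uses up $\eps d_c$ of the spare time $\tau$. This limits how much of the owners' repair data can be new to it.
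\end{remark}

Table~\ref{tab} lists the specifications that we use.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
Specification & $|V|$ & $|\cB|$ & $|\cA|$ & $K$ & Theorem\\ \hline
Entropy region & $2^m+m$ & $2^m$ & $2^{m+1}-2$ & $2^{m+2}+m-1$ & \ref{thm:cone}, \ref{thm:undec}\\
Ingleton violation & $10$ & $6$ & $10$ & $27$ & \ref{thm:linear}\\
Integer test & $15$ & $13$ & $14$ & $43$ & \ref{thm:formula}\\ \hline
\end{tabular}
\caption{Specifications and the resulting numbers of receivers.}\label{tab}
\end{table}

\section{Achievability Proofs}\label{sec:ach}
We prove Theorem~\ref{thm:main}(a). The scheme has the familiar two-stage form of \cite{LJ} and uses one round of feedback. Its repair message comes from a covering by translates, an idea used for index coding in \cite{EEL}, and is delivered by Tuncel's method \cite{Tuncel}.

\subsection{The Repair Function}
\begin{Lem}\label{lem:cover}
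Let $g$ be almost entropic on $V$ with $g(v)\le1$ for all $v$, and let $\delta>0$. There are functions $U=U_\ell$ on $(\mathbb{Z}_q^\ell)^V$ such that, for uniformly random $\sigma=(\sigma_v)_{v\in V}$ and every $A\subseteq V$, the following hold with probability tending to $1$ as $\ell\to\infty$.
\begin{enumerate}
\item[(i)] $U(\sigma)$ lies in a list, determined by $\sigma_A$, of at most $q^{\ell(|V\setminus A|-g(V)+g(A)+\delta)}$ values.
\item[(ii)] If $g(A)=g(V)$, then $\sigma$ is determined by $U(\sigma)$ and $\sigma_A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\gamma=\delta/7$, and take entropies to base $q$. By (F1), there is a random vector $\xi$ whose entropy function is within $\gamma/4$ of $g$ and which has $H(\xi_v)<1$ for all $v$. Let $T$ be the jointly typical set of $\ell$ independent copies of $\xi$, with a small enough tolerance. Each coordinate projection of $T$ has at most $q^\ell$ points, so we may regard $T$ as a subset of $(\mathbb{Z}_q^\ell)^V$. For large $\ell$, the usual typicality estimates give
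\[
|T|\ge q^{\ell(g(V)-\gamma)},\qquad |T_A|\le q^{\ell(g(A)+\gamma)},
\]
where $T_A$ is the projection of $T$ on $A$. They also show that every fiber of this projection has at most $q^{\ell(g(V)-g(A)+\gamma)}$ points.

Choose $N=\lfloor q^{\ell(|V|-g(V)+2\gamma)}\rfloor$ independent random translates of $T$. A given point is uncovered with probability at most $\exp(-q^{\gamma\ell}/2)$, so for large $\ell$ some choice covers all $q^{\ell|V|}$ points. Fix it, and let $U_0(\sigma)$ be the index of the first translate containing $\sigma$.

The pair $(U_0(\sigma),\sigma_A)$ takes at most $N|T_A|$ values. Hence the number of values of $U_0$ compatible with $\sigma_A$ has mean at most $q^{\ell(|V\setminus A|-g(V)+g(A)+3\gamma)}$. By Markov's inequality, it exceeds $q^{\gamma\ell}$ times this bound with probability at most $q^{-\gamma\ell}$.

If $g(A)=g(V)$, then $U_0(\sigma)$ and $\sigma_A$ leave at most $q^{\gamma\ell}$ candidates for $\sigma$. A random hash $U_1(\sigma)$ of $\lceil2\gamma\ell\rceil$ symbols singles out the right one, except with probability $q^{-\gamma\ell}$. Fix a hash for which the sum of these error probabilities over all such $A$ is at most its mean. Then $U=(U_0,U_1)$ satisfies (i) and (ii).
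\end{proof}

\subsection{Scheme for the Erasure Model}
Let $g$ be a witness for $\theta$. Fix $0<\delta<\kappa\eps/4$ and put $\ell=\lfloor n\eps^2/\mu\rfloor$. Message $W_k$ consists of $\lfloor nd_k\rfloor$ symbols of $\mathbb{Z}_q$, where $d=d^\eps(\theta)$. All counts below hold with probability tending to $1$ as $n\to\infty$.

\textbf{\textit{Stage 1}}--Every message symbol is sent once, uncoded. This takes at most $n(1-\tau)$ slots.

For $e=(B,v)\in E$, consider the symbols of owner $o_B$ that were sent in slots with state $e$. There are $n\rho\eps^2+o(n)<\ell$ of them. Pad them to length $\ell$ with uniformly random symbols known to everybody, and call the result the \emph{piece} $\pi_e\in\mathbb{Z}_q^\ell$. Given the states, the pieces are independent and uniform. So are the sums
\[
\sigma_v=\sum_{e\in E(c_v)}\pi_e,\qquad v\in V.
\]
Receiver $k$ knows $\pi_e$ for every $e\notin E(k)$. The \emph{repair message} is $(U(\sigma),D)$, where $U$ is given by Lemma~\ref{lem:cover}, and $D$ is the string of all monitors' symbols that were lost by their own addressees.

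We count the candidates that each receiver has for this message, starting with $U(\sigma)$.
\begin{itemize}
\item Owner $o_B$ knows $\sigma_B$, and has at most $q^{\ell|V\setminus B|}\le q^{\ell\nu}$ candidates.
\item Monitor $c_v$ knows $\sigma_{V\setminus\{v\}}$, and has at most $q^{\ell}=q^{\ell b_{c_v}}$ candidates.
\item Monitor $c_A$ knows $\sigma_A$. By Lemma~\ref{lem:cover}(i) and \eqref{eq:spec}, it has at most $q^{\ell(b_{c_A}+\delta)}$ candidates.
\end{itemize}
A symbol of $D$ addressed to monitor $c$ was sent either in a state of $E$ or in the state $\{c\}$. Summed over all monitors, the number of symbols of the first kind is at most
\[
n|E|\eps^2\sum_c d_c+o(n)\le 2\nu|E|K\eps\,\ell+o(n)=\tfrac14\kappa\eps\,\ell+o(n).
\]
Symbols of the second kind were heard by everybody except $c$, and there are $n\eps d_c+o(n)=(\nu-b_c)\ell+o(n)$ of them. Hence every receiver has a list of at most
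\begin{equation}\label{eq:list}
q^{\ell(\nu+\kappa\eps/4+\delta)+o(n)}
\end{equation}
candidates that contains the repair message.

\textbf{\textit{Stage 2}}--Every possible repair message is assigned an independent uniform codeword of length $\lfloor n\tau\rfloor$, and the codeword of the true message is sent. Each receiver observes at least
\[
(1-2\eps)(\nu+\kappa\eps)\ell-o(n)\ \ge\ (\nu+\tfrac12\kappa\eps)\ell-o(n)
\]
of its symbols, where we used $2\nu\le\kappa/4$ and $2\eps\le1/4$. By \eqref{eq:list} and the choice of $\delta$, the probability that a wrong candidate agrees with these symbols tends to $0$.

\paragraph{Decoding.} Each monitor reads its missing symbols from $D$. Owner $o_B$ recovers $\sigma$ from $U(\sigma)$ and $\sigma_B$ by Lemma~\ref{lem:cover}(ii). For $v\notin B$ it knows every summand of $\sigma_v$ except $\pi_{(B,v)}$, so it recovers that piece too. These pieces contain all the symbols of its message that it lost. Finally, we fix padding symbols and a codebook whose error probability is at most the average. This proves $d^\eps(\theta)\in\cC_q(\lambda^\eps)\subseteq\cC_\infty(\lambda^\eps)$.

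\subsection{Scheme for the Jamming Model}
It remains to show that $\cC_2(\lambda)\subseteq\cD_{\ND}(\lambda)$. Fix a binary erasure code of length $n$, with $n_k$ bits for receiver $k$ and error probability at most $\delta$. Run $L=2\lfloor\frac12(1-\delta)\log_2P\rfloor$ copies of it on independent messages, all driven by the same states. In each slot the $L$ code bits select a QAM point of power at most $P$, which is sent from one antenna. Jammed receivers discard their outputs.

The minimum distance of the constellation grows as $P^{\delta/2}$. So the probability of any demodulation error in the $n$ slots tends to $0$ as $P\to\infty$, and for large $P$ each copy is decoded with error probability at most $2\delta$. By Fano's inequality and the independence of the messages, the mutual information between the $L$ messages of receiver $k$ and their estimates is at least $L((1-2\delta)n_k-1)$ bits.

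Successive blocks form a memoryless channel with $K$ independent inputs. Independent random outer codes, one for each receiver, achieve these mutual informations simultaneously. Receiver $k$ thus obtains at least $(1-\delta)((1-2\delta)n_k-1)/n$ degrees of freedom. Letting $n\to\infty$ and $\delta\to0$ completes the proof of Theorem~\ref{thm:main}(a).

\section{Applications to Multi-receiver Broadcast Channels}\label{sec:app}
Receivers that are never jammed and have rate zero do not affect the others. It therefore suffices to prove Theorems~\ref{thm:formula} and \ref{thm:linear} for the smallest stated $K$.

\subsection{The Entropy Region and Linear Codes}
Let $\cL$ and $\cU$ be nonempty families of nonempty subsets of $[m]$. Define a specification with $r=1$ by
\begin{gather*}
V=[m]\cup\{w_0\}\cup\{w_A:A\in\cL\},\\
\cB=\big\{\{w_0\}\big\}\cup\big\{A\cup\{w_A\}:A\in\cL\big\},\qquad
\cA=\cU\cup\big\{\{w_A\}:A\in\cL\big\}.
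\end{gather*}
It has $K=m+3+3|\cL|+|\cU|$. For $f\in\mathcal{Q}_m$, let $\theta(f)$ give the cap $f(A)$ to $A\in\cU$ and the cap $1-f(A)$ to $\{w_A\}$.

If $f$ is almost entropic, then $\theta(f)\in\cT(\Sigma)$. Indeed, by (F3) we can add $w_0$ as a free element of size $1$, and each $w_A$ as a free element of size $1-f(A)$. Conversely, every witness $g$ for $\theta(f)$ satisfies
\begin{equation}\label{eq:sandwich}
g(A)\le f(A)\quad(A\in\cU),\qquad g(A)\ge1-g(w_A)\ge f(A)\quad(A\in\cL).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $\cL$ and $\cU$ both consist of all nonempty subsets of $[m]$. By \eqref{eq:sandwich}, a witness agrees with $f$ on the subsets of $[m]$. So $\theta(f)\in\cT(\Sigma)$ if and only if $f\in\overline{\Gamma}{}^*_m$. Use the map $f\mapsto d^\eps(\theta(f))$. The containment is Theorem~\ref{thm:main}(a). The convergence follows from Theorem~\ref{thm:main}(b) and the compactness of $\mathcal{Q}_m$.
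\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We reduce from (F7). An integer vector that is not a polymatroid lies outside $\overline{\Gamma}{}^*_m$, and the zero vector lies inside. Any other integer vector can be normalized to a rational $f\in\mathcal{Q}_m$. By Theorem~\ref{thm:main} and the previous proof, $f\in\overline{\Gamma}{}^*_m$ if and only if $d^\eps(\theta(f))\in\cD(\lambda^\eps)$ for all $\eps\in(0,1/\kappa]$. Both $\lambda^\eps$ and $d^\eps(\theta(f))$ are polynomial in $\eps$, with rational coefficients computable from $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $m=4$. Let $\cL$ and $\cU$ consist of the five sets on the left and on the right of \eqref{eq:ing}, respectively, so that $K=27$. We use a standard example. Let $\xi_3,\xi_4$ be independent uniform bits, let $\xi_1$ and $\xi_2$ be their minimum and maximum, and let $f(A)=H(\xi_A)/2$, with entropies in bits. For this $f$, \eqref{eq:ing} is equivalent to
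\[
I(\xi_1;\xi_2)\le I(\xi_1;\xi_2|\xi_3)+I(\xi_1;\xi_2|\xi_4)+I(\xi_3;\xi_4).
\]
The left side is positive and the right side is zero, so $f$ violates \eqref{eq:ing}. By \eqref{eq:sandwich}, so does every witness for $\theta(f)$. By Theorem~\ref{thm:main}(a) and (c), for all small $\eps$ the tuple $d^\eps(\theta(f))$ lies in every $\cC_q(\lambda^\eps)$ and not in $\cC_{\rm lin}(\lambda^\eps)$.
\end{proof}

\subsection{Channels That Recognize the Integers}
Let $\eh=(1,0)$ and $\ev=(0,1)$. Let $V$ consist of $z_u,x_u,y_u$ for $u\in\mathbb{Z}_2^2$, and three more elements $w,w',w''$. We think of $z_u$ as a corner of a square, and of $x_u$ and $y_u$ as labels of the directed edges from $u$ to $u+\eh$ and to $u+\ev$. The family $\cB$ consists of $B^0=\{z_u:u\in\mathbb{Z}_2^2\}$ and, for each $u$, the sets
\begin{gather*}
B^1_u=\{z_u,x_u,y_u,x_{u+\ev}\},\qquad B^2_u=\{z_{u+\eh},z_{u+\eh+\ev},x_u,y_u,w\},\\
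B^3_u=\{z_u,x_{u+\ev},y_{u+\eh},w',w''\}.
\end{gather*}
Thus $r=4$. For $(\alpha,\beta)\in[0,1]^2$, the family $\cA$ and the caps $\theta(\alpha,\beta)$ are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Set & Cap & Number of distinct sets\\ \hline
$A^1_u=\{z_u,z_{u+\eh},x_u,x_{u+\eh}\}$ & $2$ & $2$\\
$A^2_u=\{z_u,z_{u+\ev},y_u,y_{u+\ev}\}$ & $2$ & $2$\\
$A^3_u=\{x_u,y_u,x_{u+\ev},y_{u+\eh}\}$ & $3$ & $4$\\
$A^4_u=\{z_{u+\eh},z_{u+\ev},x_u,y_u\}$ & $3-\alpha$ & $4$\\
$\{w\}$ & $\alpha$ & $1$\\
$\{w'\}$ & $\beta$ & $1$\\ \hline
\end{tabular}
\end{center}
This gives $K=13+15+14+1=43$. Let $\Pi=\{(\alpha,\beta)\in[0,1]^2:\theta(\alpha,\beta)\in\cT(\Sigma)\}$, and for real $\zeta\ge1$ put
\[
\omega(\zeta)=\Big(\frac{2}{\zeta+1},\ \frac{2}{\zeta(\zeta+1)}\Big).
\]

\begin{Lem}\label{lem:int}
(a) $\omega(k)\in\Pi$ for every integer $k\ge1$. (b) Every $(\alpha,\beta)\in\Pi$ satisfies
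\begin{equation}\label{eq:quad}
s\alpha-\tbinom s2\beta\le1\qquad\text{for all integers }s\ge1.
\end{equation}
\end{Lem}

\begin{proof}
Part (b) is proved in the Appendix. For (a), let $(\alpha,\beta)=\omega(k)$ and $M=\mathbb{F}_2[a,b]/(a,b)^k$. This ring has dimension $k(k+1)/2$. Multiplication by $a$ and multiplication by $b$ have the same kernel, spanned by the $k$ monomials of degree $k-1$. The subspace $aM+bM$ has codimension $1$. Let the $z_u$ be independent and uniform on $M$, and put
\[
x_u=z_{u+\eh}-az_u,\qquad y_u=z_{u+\ev}-bz_u.
\]
Measure entropy in units of $\dim M$ bits. Then $k$ bits count as $\alpha$ and one bit counts as $\beta$.

The sets $B^0$ and $B^1_u$ determine all four corners. The sets $A^1_u$ and $A^2_u$ have entropy $2$. The cap on $A^3_u$ holds because $y_{u+\eh}+bx_u=x_{u+\ev}+ay_u$.

Since $az_u$ determines $bz_u$, both $A^4_u$ and $\{z_{u+\eh},x_u,y_u\}$ are equivalent to $(z_{u+\eh},z_{u+\ev},az_u)$, which has entropy $3-\alpha$. Hence $B^2_u\setminus\{w\}$ has entropy $4-\alpha$.

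The set $B^3_u\setminus\{w',w''\}$ is equivalent to the independent triple $(z_u,\ x_{u+\ev},\ az_{u+\ev}-bz_{u+\eh})$, which has entropy $3-\beta$. Adding $w,w',w''$ as free elements of sizes $\alpha,\beta,1$ now gives a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
At the point $\omega(\zeta)$, inequality \eqref{eq:quad} reads $(\zeta-s)(\zeta-s+1)\ge0$. If $\zeta$ is not an integer, this fails for $s=\lceil\zeta\rceil$. By Lemma~\ref{lem:int} and Theorem~\ref{thm:main},
\begin{equation}\label{eq:integers}
\Big\{\zeta\ge1:\ d^\eps\big(\theta(\omega(\zeta))\big)\in\cD(\lambda^\eps)\ \text{ for all }\eps\in(0,1/\kappa]\Big\}=\{1,2,3,\dots\}.
\end{equation}
The law and the rates in \eqref{eq:integers} are rational functions of $\eps$ and $\zeta$. A finite formula for the region would therefore define the set of positive integers, which contradicts (F6).

Now suppose that every $\cD(\lambda^\eps)$ is an intersection of at most $N$ half-spaces. Then
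\[
\Pi_\eps=\{(\alpha,\beta)\in[0,1]^2:d^\eps(\theta(\alpha,\beta))\in\cD(\lambda^\eps)\}
\]
is a polygon with at most $N+4$ vertices. By Theorem~\ref{thm:main} and compactness, $\Pi_\eps\to\Pi$ in Hausdorff distance, so $\Pi$ is the convex hull of at most $N+4$ points. But $\omega(k)$ satisfies \eqref{eq:quad} with equality for both $s=k$ and $s=k+1$. It is thus an extreme point of $\Pi$ for every $k$, a contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}
Delayed feedback about jamming or erasures turns a memoryless single-hop channel with private messages into a problem that contains the entropy region. For a fixed and moderate number of receivers, linear codes are not optimal and no finite formula describes the achievable rates. Exact formulas for many receivers must therefore rest on further assumptions about the jamming law. The following questions remain open.
\begin{enumerate}
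\item Our channels use correlated jamming. Is there a finite formula when the receivers are jammed independently? The same can be asked for the $K$-receiver configuration of \cite{ATBC} with delayed $\CSIT$ and delayed $\JSIT$, which our construction does not cover.
\item Our embedding is exact only in the limit $\eps\to0$. Is there a single law $\lambda$ whose region is not a polytope? Is achievability of a single rational pair $(\lambda,d)$ undecidable?
\item The numbers $27$ and $43$ have not been optimized. What are the smallest numbers of receivers for which linear codes and finite formulas fail, and how large can the loss of linear codes be?
\end{enumerate}

\section{Appendix}
\subsection{Converse Proof for Theorem~\ref{thm:main}}
We first record what every code must satisfy. Property (P1) below is the monotonicity behind the degraded-channel bounds of \cite{GT,Wang,GGT}. We keep it for every set of states, and combine it with (P4). Informally, $\varphi(F|C)$ is the rate at which the input is new to an observer who misses the states in $F$ and knows the messages of the receivers in $C$.

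\begin{Lem}\label{lem:phi}
Let $d\in\cD(\lambda)$. There are numbers $\varphi(F|C)\in[0,1]$, indexed by sets $F$ of states and sets $C$ of receivers, with the following properties. Here $\varphi(F)=\varphi(F|\emptyset)$ and $\psi(F)=(1-\lambda(F))\varphi(F)$.
\begin{enumerate}
\item[(P1)] $\varphi(F|C)$ is nondecreasing in $F$.
\item[(P2)] $\varphi(\emptyset|C)=\sum_{k\notin C}d_k$.
\item[(P3)] If $k\notin C$ and every state in $F$ jams $k$, then $(1-\lambda(F))\big(\varphi(F|C)-\varphi(F|C\cup\{k\})\big)=d_k$.
\item[(P4)] The function $F\mapsto\psi(F^c)$ is almost entropic on the set of all states.
\end{enumerate}
If $d\in\cC_{\rm lin}(\lambda)$, the same holds and the function in (P4) can be taken in the linear rank cone.
\end{Lem}

\begin{proof}
In the erasure model, let $Q(t)$ be the input, let $L=\log q$, and let $\Xi$ be constant. In the jamming model, let $L=\log P$, and let $\Xi=(\mathbf{h}(t))_{t\le n}$ be distributed as $(\mathbf{H}_1(t))_{t\le n}$ and independent of $(W,S^n)$. In that model, let $Q(t)$ be $\mathbf{h}(t)\mathbf{X}(t)$ with its real and imaginary parts rounded down. In both models $Q(t)$ is a function of $(W,S^{t-1},\Xi)$.

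Put $\Omega=(S^n,\Xi)$. Let $Q_F$ be the subsequence of the $Q(t)$ with $S(t)\notin F$, and let $F_k$ be the set of states that jam $k$. We claim that there is a sequence of codes along which
\begin{equation}\label{eq:codes}
\frac{H(W_k)}{nL}\to d_k,\qquad \frac{H(W_k|Q_{F_k},\Omega)}{nL}\to0,\qquad \limsup\frac1{nL}\sum_tH(Q(t))\le1 .
\end{equation}
In the erasure model this follows from Fano's inequality.

In the jamming model, let $P\to\infty$ with $n$ large for each $P$, and put $P_t=E\|\mathbf{X}(t)\|^2$. The Gaussian integer $Q(t)$ has second moment $O(1+P_t)$, so $H(Q(t))\le\log(1+P_t)+O(1)$. By concavity this gives the third condition.

For the second condition, fix $k$. The encoder does not see the fading, and the fading vectors of the other receivers are independent of $(W,S^n,\mathbf{H}_k^n,Y_k^n)$. We may therefore take $\mathbf{H}_k=\mathbf{h}$, and Fano's inequality gives $H(W_k|Y_k^n,\Omega)=o(nL)$. It remains to bound
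\[
I(W;Y_k^n|Q_{F_k},\Omega)\le\sum_t\Big[h\big(Y_k(t)|Q_{F_k},\Omega,\mathbf{G}_k^n\big)-h\big(Y_k(t)|W,\Omega,\mathbf{G}_k^n\big)\Big].
\]
In an unjammed slot $E|Y_k(t)-Q(t)|^2\le3$, so the difference is at most $\log3$. In a jammed slot, the Gaussian bound on differential entropy shows that it is at most
\[
E\log\Big(1+\frac{\|\mathbf{h}(t)\|^2P_t}{\|\mathbf{G}_k(t)\|^2P}\Big).
\]
By concavity, the total is at most $n\log3+nE\log(1+\|\mathbf{h}(1)\|^2/\|\mathbf{G}_k(1)\|^2)$. The expectation is finite and does not depend on $P$, so the total is $o(nL)$. This proves \eqref{eq:codes}.

Pass to a subsequence along which all the limits
\[
\varphi(F|C)=\lim\frac1{nL}\sum_{t=1}^nH\big(Q(t)\,\big|\,Q_F^{t-1},W_C,S^{t-1},\Xi\big)
\]
exist, where $Q_F^{t-1}$ is the part of $Q_F$ before slot $t$. They lie in $[0,1]$ by \eqref{eq:codes}. Enlarging $F$ removes conditioning, which gives (P1). The states from slot $t$ onward are independent of $(W,S^{t-1},\Xi)$, so the chain rule gives
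\begin{equation}\label{eq:chain}
(1-\lambda(F))\,\varphi(F|C)=\lim\frac{H(Q_F|W_C,\Omega)}{nL}.
\end{equation}
Given $\Omega$, the whole sequence $Q_\emptyset$ is a function of $W$, and $H(W|Q_\emptyset,\Omega)=o(nL)$. This gives (P2). If $F\subseteq F_k$ and $k\notin C$, then $I(W_k;Q_F|W_C,\Omega)=H(W_k)-o(nL)$, which gives (P3).

For each value of $\Omega$, split $Q_\emptyset$ into one subsequence for each state. These subsequences are finitely valued random variables, and those belonging to the states in $F$ make up $Q_{F^c}$. So (P4) follows from \eqref{eq:chain} and (F1). For a linear code, the subsequences are linear functions of the uniform vector $W$, and their entropies are proportional to ranks. All the conclusions are preserved under convex combinations and limits of $(d,\varphi)$, so they hold on all of $\cC_{\rm lin}(\lambda)$.
\end{proof}

Applying (P3) and (P1) alternately, with $F=F_{\pi(1)}\cap\dots\cap F_{\pi(j)}$ and $C=\{\pi(1),\dots,\pi(j-1)\}$, gives \eqref{eq:perm}.

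We now prove parts (b) and (c) of Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:phi} to $d^{\eps_j}(\theta_j)$, and drop the index $j$. By (P2), $\varphi(\emptyset)=1-\tau$. For $F\subseteq E$ define
\[
\Delta_\eps(F)=\frac{\mu}{\eps^2}\big(\varphi(F)-(1-\tau)\big).
\]
This function is nondecreasing, vanishes at $\emptyset$, and is at most $\mu\tau/\eps^2\le\nu+1$. Along a subsequence it converges to a function $\Delta$. Since $\lambda^\eps(F)=|F|\eps^2$,
\begin{equation}\label{eq:expand}
\frac{\mu}{\eps^2}\big(\psi(F)-(1-\tau)\big)=\Delta_\eps(F)-\mu|F|+O(\eps^2).
\end{equation}
The function $\psi$ is submodular by (P4). Hence $\Delta$ is a polymatroid on $E$.

\paragraph{Owners give lower bounds.} Let $F\subseteq E(o_B)$. By (P3), (P1) and (P2),
\[
\varphi(F)=\frac{\rho}{1-|F|\eps^2}+\varphi(F|\{o_B\})\ge\rho(1+|F|\eps^2)+(1-\tau-\rho).
\]
Thus $\Delta_\eps(F)\ge\mu\rho|F|$. Since $\mu\rho\to1$,
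\begin{equation}\label{eq:low}
\Delta(F)\ge|F|\qquad\text{for }F\subseteq E(o_B).
\end{equation}

\paragraph{Monitors give upper bounds.} Let $c$ be a monitor, let $F=E(c)$, and let $F'$ be $F$ together with the state $\{c\}$. Apply (P3) to both sets, and then (P1):
\begin{align*}
\varphi(F')-\varphi(F)&=\frac{d_c}{1-\lambda^\eps(F)-\eps}-\frac{d_c}{1-\lambda^\eps(F)}+\varphi(F'|\{c\})-\varphi(F|\{c\})\\
&\ge\eps d_c.
\end{align*}
As $\varphi(F')\le1$, \eqref{eq:rates} gives $\Delta_\eps(F)\le\mu\eps^{-2}(\tau-\eps d_c)=b_c+\kappa\eps$. In the limit, with the budgets now evaluated at $\theta$,
\begin{equation}\label{eq:up}
\Delta(E(c))\le b_c .
\end{equation}

\paragraph{Construction of the witness.} Let $e\in E(c_v)$. By \eqref{eq:low} and \eqref{eq:up},
\[
1\le\Delta(\{e\})\le\Delta(E(c_v))\le1.
\]
By submodularity, adding all of $E(c_v)$ to a set that already meets it does not change $\Delta$. Therefore $\Delta(F)=\eta(\{v:F\cap E(c_v)\ne\emptyset\})$, where
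\[
\eta(A)=\Delta\Big(\bigcup_{v\in A}E(c_v)\Big)
\]
is a polymatroid on $V$ with $\eta(v)=1$. The set $E(o_B)$ meets $E(c_v)$ in one state for each $v\notin B$, and $E(c_A)$ is the union of the $E(c_v)$ with $v\notin A$. So \eqref{eq:low} and \eqref{eq:up} give
\begin{equation}\label{eq:eta}
\eta(V\setminus B)=|V\setminus B|\ \ (B\in\cB),\qquad \eta(V\setminus A)\le|V\setminus A|-r+\theta_A\ \ (A\in\cA\cup\{\emptyset\}).
\end{equation}
Taking $A=\emptyset$, and a set $B$ of size $r$, shows that $\eta(V)=\nu-r$. Define the dual function
\[
g(A)=|A|+\eta(V\setminus A)-\eta(V),\qquad A\subseteq V.
\]
It is submodular and vanishes at $\emptyset$. It is nondecreasing because $\eta(v)\le1$, and $g(v)\le1$ because $\eta$ is nondecreasing. By \eqref{eq:eta}, $g(B)=g(V)=r$ for $B\in\cB$, and $g(A)\le\theta_A$ for $A\in\cA$. So $g$ is a polymatroid that satisfies \eqref{eq:spec}.

It remains to show that $g$ is almost entropic. Choose one state $e_v\in E(c_v)$ for each $v$, and put $R_A=\{e_v:v\in A\}$. Condition the polymatroid in (P4) on all states outside $R_V$. By (F1), the function
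\[
A\longmapsto\frac{\mu}{\eps^2}\big(\psi(R_{V\setminus A})-\psi(R_V)\big)
\]
is almost entropic. By \eqref{eq:expand}, it converges to
\begin{equation}\label{eq:limit}
\eta(V\setminus A)-\eta(V)+\mu|A|=g(A)+(\mu-1)|A|.
\end{equation}
By (F2), $g$ is almost entropic. This proves (b).

Under the hypothesis of (c), the function \eqref{eq:limit} lies in the linear rank cone, and so satisfies \eqref{eq:ing}. The function $A\mapsto|A|$ satisfies \eqref{eq:ing} with equality. Hence $g$ satisfies \eqref{eq:ing}, which proves (c).\qed

\subsection{Converse Proof for Lemma~\ref{lem:int}}
Let $g$ be a witness for $\theta(\alpha,\beta)$. We write $H$ and $I$ for entropy and mutual information computed from $g$ and its extensions. ``Is a function of'' means that the conditional entropy is zero.

\paragraph{Local relations.} The sets $B^0$ and $B^1_u$ have four elements and entropy $4$. Each therefore consists of independent elements of entropy $1$. For every $u$ we obtain the following relations.
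\begin{enumerate}
\item[(L1)] Each label is a function of the two ends of its edge. The head of each edge is a function of its tail and its label. Both follow from the caps on $A^1_u$ and $A^2_u$.
\item[(L2)] $y_{u+\eh}$ is a function of $(x_u,y_u,x_{u+\ev})$. This follows from the cap on $A^3_u$.
\item[(L3)] $z_{u+\ev}$ is a function of $(z_{u+\eh},x_u,y_u)$. Indeed, $H(B^2_u)=4$ and $H(w)\le\alpha$ give $H(z_{u+\eh},x_u,y_u)\ge3-\alpha\ge H(A^4_u)$.
\item[(L4)] $I(z_{u+\eh};x_u)\ge\alpha$. Indeed, $z_{u+\ev}$ is independent of $(z_{u+\eh},x_u)$ by (L1), so the cap on $A^4_u$ gives $H(z_{u+\eh},x_u)\le2-\alpha$.
\item[(L5)] $I(x_{u+\ev};y_{u+\eh})\le\beta$. Indeed, $H(B^3_u)=4$ and $H(w')\le\beta$ give $H(x_{u+\ev},y_{u+\eh})\ge2-\beta$.
\end{enumerate}

\paragraph{A grid by reflection.} Place the twelve elements $z_u,x_u,y_u$ on the unit square, with one element at each corner and two labels on each side. A labeled rectangle can be doubled by reflection in one of its sides. To do so, apply (F4), with $V_0$ the set of all elements on that side. Reflection in a lattice line preserves the parity of lattice points. Repeating this step gives an almost entropic polymatroid on a grid $\{0,\dots,N\}^2$ with $N\ge s$. Each unit square of the grid carries a copy of the original twelve elements, with the point $p$ in the role of the corner $p\bmod2$.

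Write $z_p$ for the element at the grid point $p$. Write $x_p$ and $y_p$ for the labels of the directed edges from $p$ to $p+\eh$ and to $p+\ev$. Then (L1)--(L5) hold with $p$ in place of $u$ wherever the elements involved lie in the grid.

All the $z_p$ are independent. To see this, note that by (L1) a rectangle, or a side, has the same entropy as its points. If the points are independent before a reflection, then by (F4) their entropy afterwards is twice their old number minus the number on the side. This is their new number.

\paragraph{Labels reveal nothing about their source.} Let $L_p$ be the set of the labels $x_{p'},y_{p'}$ with $p'\ge p$ coordinatewise, and let $n_p$ be the number of grid points $p'\ge p$. Apply (L2) column by column. It shows that $L_p$ is a function of its horizontal labels and the vertical labels in its leftmost column. These edges form a spanning tree, so $H(L_p)\le n_p-1$. By (L1), $(z_p,L_p)$ determines all $n_p$ points, so $H(z_p,L_p)\ge n_p$. Hence
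\begin{equation}\label{eq:indep}
I(z_p;L_p)=0.
\end{equation}
Suppose that $\Lambda\subseteq L_p$ contains the labels of a directed path from $p$ to $p'$. Then $z_{p'}$ is a function of $(z_p,\Lambda)$, so $I(z_{p'};L_p|\Lambda)\le I(z_p;L_p|\Lambda)=0$. That is,
\begin{equation}\label{eq:path}
H(z_{p'}|L_p)=H(z_{p'}|\Lambda).
\end{equation}

\paragraph{A recursion.} For $j\ge0$ define
\[
m_j(p)=I\big(z_{p+(j+1)\eh};\,L_p\,\big|\,L_{p+\eh}\big).
\]
By \eqref{eq:indep} and (L4), $m_0(p)\ge1-H(z_{p+\eh}|x_p)\ge\alpha$. We claim that
\begin{equation}\label{eq:rec}
m_{j+1}(p)\ge m_j(p+\ev)-\beta
\end{equation}
whenever both sides are defined. Put
\[
p'=p+(j+1)\eh,\qquad \bar p=p+\eh+\ev,\qquad z=z_{p'+\ev},\qquad x=x_{p+\ev},\qquad y=y_{p+\eh}.
\]
Thus $x$ and $y$ label the edges that enter $\bar p$ from the left and from below. By (L3), $z$ is a function of $z_{p'+\eh}$ and $L_{p+\eh}$. Using \eqref{eq:path} for the second step,
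\begin{align*}
m_{j+1}(p)&\ge H(z|L_{p+\eh})-H(z|L_p)\\
&\ge H(z|L_{\bar p},y)-H(z|L_{\bar p},x,y)=I(z;x|L_{\bar p},y).
\end{align*}
Again by \eqref{eq:path},
\[
m_j(p+\ev)=H(z|L_{\bar p})-H(z|L_{\bar p},x)=I(z;x|L_{\bar p})\le I(x;y|L_{\bar p})+I(z;x|L_{\bar p},y).
\]
The pair $(x,y)$ is a function of $(z_{\bar p},z_{p+\eh},z_{p+\ev})$. The set $L_{\bar p}$ is a function of the points $\ge\bar p$, which include neither $p+\eh$ nor $p+\ev$, and it is independent of $z_{\bar p}$ by \eqref{eq:indep}. So $L_{\bar p}$ is independent of $(x,y)$. Hence $I(x;y|L_{\bar p})=I(x;y)\le\beta$ by (L5), and \eqref{eq:rec} follows.

Iterating \eqref{eq:rec} gives $m_j\big((s-1-j,0)\big)\ge\alpha-j\beta$ for $0\le j<s$. All these terms concern the same point $(s,0)$, so their sum telescopes:
\[
s\alpha-\binom s2\beta\ \le\ \sum_{j=0}^{s-1}m_j\big((s-1-j,0)\big)=H(z_{(s,0)}|L_{(s,0)})-H(z_{(s,0)}|L_{(0,0)})\ \le\ 1 .
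\]
This is \eqref{eq:quad}.\qed

\end{document}
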